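\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tg}{\widetilde g}
\newcommand{\tG}{\widetilde G}
\newcommand{\bPi}{\overline\Pi}

\title{On the density near zero of exponential functionals\\
of L\'evy processes with positive jumps}
\author{Claude}
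\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a L\'evy process with positive mean, positive jumps and finite
positive exponential moments, and let
\[
 I_\xi=\int_0^\infty e^{-\xi_t}\,\dd t .
\]
We find the exact asymptotics at zero of the distribution function of $I_\xi$,
of its density, and of the derivatives of the density. If the positive jumps
are bounded, nothing else is assumed. The formula then contains a periodic
factor, which is never constant and which we compute from the complex zeros of
the Laplace exponent. For a class of unbounded jumps that includes all
super-exponential Weibull tails, we prove a Gaussian saddle-point formula.

Both results come from one local limit criterion for the exponential tilts of
$-\log I_\xi$. The tilted laws are laws of sums of independent variables. For
bounded jumps the centred sums converge, and the exponential of their limit is
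a non-lognormal solution of the lognormal moment problem.
\end{abstract}

\section{Introduction}

Throughout, $\xi$ is an unkilled L\'evy process with L\'evy measure $\Pi$, whose
Laplace exponent $\psi(q)=\log\E(e^{q\xi_1})$ satisfies
\begin{equation}\label{eq:standing}
 \psi(q)<\infty\quad\text{for every }q\geq0,
 \qquad \psi'(0+)>0,
 \qquad \Pi((0,\infty))>0 .
\end{equation}
The variable $I_\xi=\int_0^\infty e^{-\xi_t}\,\dd t$ is finite and has a density
$f$, see \cite{BLM}. Write
\[
 M(z)=\E(I_\xi^{-z}),\qquad g(z)=\psi(z)/z,\qquad g(0)=\psi'(0+),
 \qquad G=\log g .
\]
By \cite{BY,PS18},
\begin{equation}\label{eq:BY}
 M(z+1)=g(z)M(z)\quad\text{for }\Re z>0,
 \qquad
 M(n)=g(0)g(1)\cdots g(n-1)\quad\text{for }n\geq1 .
\end{equation}
Bertoin and Yor \cite{BY} conjectured that, because of the positive jumps, these
integer moments do not determine the law of $1/I_\xi$. Minchev \cite{Min}
proved the conjecture by showing that $f(x)\geq c_1\exp(-c_2\log^2x)$ near zero.

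Our purpose is to find the true behaviour of $f$ at zero. A saddle-point
approach to this question is suggested in \cite[Remark~3.7]{MS26} and in
\cite{Min}. Answers are known in the two neighbouring regimes. For processes
of unbounded variation without positive jumps, they are due to Patie and Savov
\cite[Chapter~5]{PS21}. For suitable L\'evy tails of exponential or heavier
type, one large jump governs the lower tail \cite{PRS,AR}. The analogous
question at infinity is treated for subordinators in \cite{MS23,Haas}. Under
\eqref{eq:standing}, the only case in which we know of an asymptotic equivalent
is that of a Poisson process. There $I_\xi$ is a geometrically weighted sum of
exponential variables and $f$ solves a delay equation; see
\cite{BBY,LvZ,DLL,dB}.

Let $\varphi$ be the inverse of the increasing function
$g:[0,\infty)\to[g(0),\infty)$, and let
\[
 b=\sup\operatorname{supp}\Pi\in(0,\infty],
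 \qquad
 f^{(-1)}(x)=\Prob(I_\xi\leq x).
\]
We call $\xi$ \emph{exceptional} if it is a compound Poisson process plus a
strictly positive drift. In every other case $f$ is infinitely differentiable
\cite{PS18}. An integer $j$ is \emph{admissible} if $j\in\{-1,0\}$, or if
$j\geq1$ and $\xi$ is not exceptional.

\begin{theorem}\label{thm:bounded}
Assume \eqref{eq:standing} and $b<\infty$. Let $\rho$ run through the zeros of
$\psi$ with $\Re\rho\geq0$ and $\Im\rho>0$, repeated according to multiplicity
(a zero on the imaginary axis counts once). Define $p$, $(p_n)$ and $P$ by
\begin{equation}\label{eq:pP}
 p(t)=\prod_\rho\left|\frac{1-e^{2\pi i(\rho-t)}}{1-e^{2\pi i\rho}}\right|^2
 =\sum_{n\in\Z}p_ne^{2\pi int},
 \qquad
 P(t)=\sum_{n\in\Z}(-1)^ne^{2\pi^2n^2/b}\,p_ne^{2\pi int}.
\end{equation}
The product and the series converge for real $t$, and $P$ is a smooth, strictly
positive, non-constant function of period one. For every admissible $j$, as
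$x\downarrow0$,
\begin{equation}\label{eq:main}
 f^{(j)}(x)\sim
 \frac{e^{T-b/8}}{\sqrt{2\pi bx}}\;P\big(\varphi(1/x)\big)
 \left(\frac{\varphi(1/x)}{x}\right)^{j}
 \exp\left(-\int_{g(0)}^{1/x}\frac{\varphi(u)}{u}\,\dd u\right),
\end{equation}
where
$T=\lim_{n\to\infty}\big(\sum_{k=0}^{n-1}G(k)+\frac12G(n)-\int_0^nG(u)\,\dd u\big)$
is finite.
\end{theorem}

The Gaussian part, the negative jumps and the shape of $\Pi$ on $(0,b]$ are
arbitrary, and $\xi$ may be lattice. In particular
$\log f(x)\sim-\log^2x/(2b)$, which gives the sharp constant in the bound of
\cite{Min}. Up to the factor $P$, formula \eqref{eq:main} has the same form as
that of \cite{PS21}. Since $P$ is never constant, that formula fails as soon as
bounded positive jumps are present.

Now let $b=\infty$ and $\bPi(y)=\Pi((y,\infty))$. Put
\[
 \tg(z)=\int_1^\infty e^{zy}\,\bPi(y)\,\dd y,
 \qquad \tG=\log\tg,
 \qquad v_u=\tG''(u),
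\]
and, for $s\geq2$,
\[
 U_s=\{s-1,s-2,\dots\}\cap[1,\infty),\qquad
 a(s)=\sum_{u\in U_s}\tG'(u),\qquad
 \sigma^2(s)=\sum_{u\in U_s}v_u .
\]
We use two conditions:
\begin{align}
 &\bPi\asymp e^{-Q}\text{ on }[1,\infty)
 \text{ for some convex function }Q:[1,\infty)\to\R,\label{eq:L}\\
 &\max_{u\in U_s}v_u=o(\sigma^2(s))\quad\text{as }s\to\infty.\label{eq:N}
\end{align}
Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Both
conditions hold if $\bPi(y)\asymp y^\beta e^{-cy^\alpha}$ with $\alpha>1$, and
also if \eqref{eq:L} holds with $\inf Q''>0$; see Remark~\ref{rem:examples}.

\begin{theorem}\label{thm:unbounded}
Assume \eqref{eq:standing}, \eqref{eq:L} and \eqref{eq:N}, and let $j$ be
admissible. If $x\downarrow0$ and $s\to\infty$ in such a way that
$t=(\log(1/x)-a(s))/\sigma(s)$ stays bounded, then
\begin{equation}\label{eq:gauss}
 f^{(j)}(x)\sim\frac{M(s)\,x^{s-1}}{\sqrt{2\pi}\,\sigma(s)}
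 \left(\frac sx\right)^je^{-t^2/2}.
\end{equation}
The choice $s=\inf\{r:a(r)\geq\log(1/x)\}$ is always allowed, and gives $t\to0$.
\end{theorem}

By \eqref{eq:BY}, $M(s)$ equals $\prod_{u\in U_s}g(u)$ times a periodic function
of $s$. Under one more condition we recover the form \eqref{eq:main}.

\begin{corollary}\label{cor:closed}
Assume \eqref{eq:standing}, \eqref{eq:L} and
$\int_1^\infty|\tG'''(u)|\,\dd u<\infty$. There is a continuous, strictly
positive function $P$ of period one such that, for every admissible $j$ and with
$r=\varphi(1/x)$,
\[
 f^{(j)}(x)\sim\frac{P(r)}{\sqrt{2\pi xG'(r)}}\left(\frac rx\right)^j
 \exp\left(-\frac{G'(r)}{24}-\int_{g(0)}^{1/x}\frac{\varphi(u)}{u}\,\dd u\right),
 \qquad\text{as }x\downarrow0 .
\]
\end{corollary}

This applies to Merton's model with normal jumps of variance $\tau^2$, where it
gives in particular
$\log f(x)\sim-\frac{2\sqrt2}{3\tau}(\log(1/x))^{3/2}$.

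We do not treat all unbounded jumps. Tails such as $e^{-y\log y}$ violate
\eqref{eq:N}. For lattice jumps \eqref{eq:gauss} can be false, see
Remark~\ref{rem:lattice}.

Here is the plan of the proofs. Put $Y=-\log I_\xi$, and let $\Prob_s$ have
density $e^{sY}/M(s)$ with respect to $\Prob$. By the Wiener--Hopf factorisation
and \eqref{eq:BY}, the law of $Y$ under $\Prob_s$ is that of a sum of
independent variables, with one summand $J_u$ for each $u\in U_s$ and two
further terms. The law of $J_u$ is an exponential tilt of the tail of the ladder
height jump measure. The monotonicity of this tail makes the characteristic
function of the sum decay quickly, uniformly in $s$. As a result, weak
convergence of the sums can be upgraded to convergence of densities and their
derivatives (Proposition~\ref{prop:criterion}).

If $b<\infty$, the variances of the $J_u$ are summable, so no central limit
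theorem holds. Instead \eqref{eq:BY} forces the limit density to satisfy
\[
 e^y\omega(y)=\omega(y-b).
\]
The solutions of this equation are Gaussian densities multiplied by periodic
functions, and we identify the right one from the zeros of its Laplace
transform. If $b=\infty$, condition \eqref{eq:N} makes the limit Gaussian.

\subsection{Use of AI tools and of earlier ideas}

This paper, including its proofs, was produced by Claude, an AI model made by
Anthropic.

Combining a tilt with a local limit theorem is the classical saddle-point
method \cite{Dan,BKR}, which was applied to exponential functionals in
\cite{PS21,MS23}. The alternative between convergent and Gaussian sums is
familiar from local limit theory for independent summands \cite{Dol}. The link
between the equation for $\omega$ and the lognormal moment problem is in
\cite{Pakes}, and it appears for Poisson exponential functionals in \cite{BBY}.
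Kuznetsov and Peng \cite{KP} expressed Wiener--Hopf factors as products over
complex roots when the positive jumps are bounded. Our use of H\"older's
inequality in Section~\ref{sec:unbounded} follows Ball \cite{Ball}.

\section{A local limit criterion for the tilted laws}\label{sec:criterion}

In this section we assume only \eqref{eq:standing}. The letters $c$ and $C$
denote positive constants whose values may change. We need the following results
of Patie and Savov \cite[Theorems 2.1, 2.3, 2.4 and 4.7]{PS18}; see also
\cite[Sections 2 and 3.1]{MS26}.

\begin{enumerate}
\item[(a)] The Wiener--Hopf factorisation reads $g=g_+\phi$ on $\Re z>0$. Here
$\phi$ is a Bernstein function with $\phi(0)>0$, and
\[
 g_+(z)=d_++\int_0^\infty e^{zy}\,\overline\mu(y)\,\dd y,
\]
where $d_+$ is the drift and $\overline\mu$ is the tail of the L\'evy measure
$\mu$ of the ascending ladder height process $H$. The function $g_+$ is entire
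and has no zero in $\Re z<0$.

\item[(b)] On $\Re z>0$ we have $M=\phi(0)M_+W$. The function
$M_+(z)=\E(I_H^{-z})$ is entire, has no zero in $\Re z<1$, and satisfies
$M_+(z+1)=g_+(z)M_+(z)$. The Bernstein-gamma function $W$ of $\phi$ is analytic
and has no zero in $\Re z>0$.

\item[(c)] For $s>0$, the map $\theta\mapsto W(s+i\theta)/W(s)$ is a
characteristic function, and
\[
 -\log\frac{|W(s+i\theta)|}{W(s)}
 =\int_0^\infty(1-\cos\theta y)\,\frac{e^{-sy}\,\kappa(\dd y)}{y(1-e^{-y})},
 \qquad\text{where }
 \int_0^\infty e^{-\lambda y}\kappa(\dd y)=\frac{\phi'(\lambda)}{\phi(\lambda)} .
\]

\item[(d)] If $\xi$ is not exceptional, then $M(\frac12+i\theta)$ decays faster
than every power of $|\theta|$. Let $N=\mu((0,\infty))/d_+$. If $N=\infty$, then
$M_+(\frac12+i\theta)$ also decays faster than every power. If $N<\infty$, then
$|M_+(\frac12+i\theta)|=|\theta|^{-N+o(1)}$.
\end{enumerate}

The L\'evy--Khintchine formula gives $u^{-1}\log\psi(u)\to b$. Since
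$\phi(0)\leq\phi(u)=O(u)$, the same limit holds for $g_+$. Hence $\overline\mu$
is positive on $(0,b)$ and zero on $(b,\infty)$. In particular $N>0$.

For $u\geq1$, let $J_u$ have the law
$\big(d_+\delta_0(\dd y)+e^{uy}\overline\mu(y)\,\dd y\big)/g_+(u)$, and set
\[
 \chi_u(\theta)=\E(e^{i\theta J_u})=\frac{g_+(u+i\theta)}{g_+(u)},
 \qquad
 \Xi_s(\theta)=\E_s(e^{i\theta Y})=\frac{M(s+i\theta)}{M(s)} .
\]
For $s\geq2$ and $\vartheta=\min U_s\in[1,2)$, property (b) gives
\begin{equation}\label{eq:product}
 \Xi_s(\theta)=\frac{M_+(\vartheta+i\theta)}{M_+(\vartheta)}\cdot
 \frac{W(s+i\theta)}{W(s)}\cdot\prod_{u\in U_s}\chi_u(\theta).
\end{equation}
Every factor on the right is a characteristic function.

\begin{lemma}\label{lem:decay}
There are $c,\delta>0$ with the following property. For each $k\geq1$ there are
$C_k$ and $s_k$ such that, for $s\geq s_k$ and $\theta\in\R$,
\begin{equation}\label{eq:decay}
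 |\Xi_s(\theta)|\leq C_k(1+|\theta|)^{-k}
 +\1_{\{\xi\text{ exceptional}\}}\,e^{-cs^2}(1+|\theta|)^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $4\gamma<b$, so that $g_+(u)\geq ce^{3\gamma u}$. For
$z=u+i\theta$ with $u\geq1$,
\[
 \left|\int_{2\gamma}^\infty e^{zy}\overline\mu(y)\,\dd y\right|
 =\frac1{|z|}\left|\int_{(2\gamma,\infty)}(e^{zw}-e^{2\gamma z})\,\mu(\dd w)\right|
 \leq\frac u{|z|}\,g_+(u)+2\overline\mu(2\gamma)e^{2\gamma u}.
\]
The rest of $g_+(z)$ is $O(e^{2\gamma u})$. Thus
\begin{equation}\label{eq:chi}
 |\chi_u(\theta)|\leq\frac{u}{|\theta|}+Ce^{-\gamma u}.
\end{equation}

Suppose first that $2\leq|\theta|\leq e^{\gamma s/2}$ and $s\geq2k+6$. Put
$L=1+\gamma^{-1}\log|\theta|$. The interval $[L,L+k+1]$ contains at least $k+1$
points of $U_s$, and at each of them
$|\chi_u(\theta)|\leq C_k|\theta|^{-1}\log|\theta|$. This proves
\eqref{eq:decay} in this range. The range $|\theta|\leq2$ is trivial.

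Suppose now that $|\theta|>e^{\gamma s/2}$. Each $u\in U_s$ with $u\geq s/2$
satisfies $|\chi_u(\theta)|\leq(s+C)e^{-\gamma s/2}$. So the last product in
\eqref{eq:product} is at most $e^{-cs^2}$ in modulus for large $s$. It remains to
estimate the first two factors.

The function $g_+$ is bounded on vertical lines. Hence any power bound for $M_+$
on $\Re z=\frac12$ also holds on $\Re z=\frac52$, and then on the strip between
these lines by the Phragm\'en--Lindel\"of principle. By (d), this finishes the
proof if $\xi$ is exceptional or if $N=\infty$.

In the remaining case, (b) and (d) show that $W(\frac12+i\theta)$ decays faster
than every power. Since $\lambda\phi'(\lambda)\leq\phi(\lambda)$, we have
$\kappa([0,y])\leq e\,\phi'(1/y)/\phi(1/y)\leq ey$. The measure
\[
 \nu(\dd y)=\frac{e^{-y/2}\,\kappa(\dd y)}{y(1-e^{-y})}
 \leq\frac{\kappa(\dd y)}{y^2}
\]
therefore satisfies $\nu((1/s,\infty))\leq2es$. Restricting the integral in (c)
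to $(0,1/s]$, we get
\[
 -\log\frac{|W(s+i\theta)|}{W(s)}
 \geq e^{-1}\left(\int_0^\infty(1-\cos\theta y)\,\nu(\dd y)-4es\right).
\]
In other words,
\[
 \frac{|W(s+i\theta)|}{W(s)}
 \leq e^{4s}\left(\frac{|W(\frac12+i\theta)|}{W(\frac12)}\right)^{1/e}
 \leq C_ke^{4s}(1+|\theta|)^{-k}.
\]
The factor $e^{-cs^2}$ absorbs $e^{4s}$.
\end{proof}

\begin{proposition}[Local limit criterion]\label{prop:criterion}
Let $s\to\infty$ along a sequence. Let $a_s\in\R$ and $\sigma_s\geq1$, with
$\log\sigma_s=o(s)$. Suppose that the law of $(Y-a_s)/\sigma_s$ under $\Prob_s$
converges weakly, and that
\begin{equation}\label{eq:UI}
 \lim_{K\to\infty}\limsup_{s}\;
 \sigma_s\int_{|\theta|>K/\sigma_s}
 \frac{|\Xi_s(\theta)|^{1/2}}{(1+\theta^2)^2}\,\dd\theta=0 .
\end{equation}
Then the limit law has a continuous density $\omega$. For each admissible $j$,
uniformly in $x>0$,
\begin{equation}\label{eq:LLT}
 f^{(j)}(x)=\frac{M(s)x^{s-1}}{\sigma_s}\left(\frac sx\right)^j
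 \left[\omega\left(\frac{\log(1/x)-a_s}{\sigma_s}\right)+o(1)\right].
\end{equation}
If $\xi$ is exceptional with drift $d$ and $j=0$, the left-hand side is to be
replaced by $(1-dx)f(x)$.
\end{proposition}

Condition \eqref{eq:UI} is automatic when $\sigma_s=1$.

\begin{proof}
Put $y=\log(1/x)$ and $z=s+i\theta$. Leave aside for now the case where $\xi$ is
exceptional and $j=0$. By Lemma~\ref{lem:decay} we may use Mellin inversion, which
gives
\begin{equation}\label{eq:inversion}
 f^{(j)}(x)=M(s)x^{s-1}\left(\frac sx\right)^j\frac1{2\pi}
 \int_\R e^{-i\theta y}\,\pi_j(z)\,\Xi_s(\theta)\,\dd\theta .
\end{equation}
Here $\pi_{-1}(z)=s/z$, $\pi_0=1$, and $\pi_j(z)=s^{-j}(z-1)\cdots(z-j)$ for
$j\geq1$. These factors tend to $1$ locally uniformly in $\theta$. Moreover
$|\pi_j(z)|\leq C(1+|\theta|)^j$ for $j\geq0$, and
$|\pi_{-1}(z)|\leq\min(1,s/|\theta|)$.

Multiply the integral in \eqref{eq:inversion} by $\sigma_s$ and cut it into
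three parts.
\begin{itemize}
\item By \eqref{eq:decay}, the part $|\theta|>e^s$ is $O(\sigma_sse^{-s})=o(1)$.
\item On $|\theta|\leq e^s$, the second term in \eqref{eq:decay} is absorbed by
the first. Hence $|\pi_j\Xi_s|\leq C|\Xi_s|^{1/2}(1+\theta^2)^{-2}$ there, and
\eqref{eq:UI} controls the part $K/\sigma_s<|\theta|\leq e^s$.
\item Let $\widehat\omega$ be the limiting characteristic function. Uniformly in
$y$, the part $|\theta|\leq K/\sigma_s$ equals
$\int_{-K}^Ke^{-it(y-a_s)/\sigma_s}\widehat\omega(t)\,\dd t+o(1)$.
\end{itemize}
The second item and Fatou's lemma also show that $\widehat\omega$ is integrable.
Letting $K\to\infty$ proves \eqref{eq:LLT}.

Finally, let $\xi$ be exceptional and $j=0$. We have
$\int_0^\infty x^{-z}(1-dx)f(x)\,\dd x=M(z)-dM(z-1)$. So we must replace
$\pi_j\Xi_s$ by
\[
 \Xi_s(\theta)-\frac{d\,\Xi_{s-1}(\theta)}{g(s-1)}
 =\frac{g(z-1)-d}{g(s-1)}\,\Xi_{s-1}(\theta).
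\]
Since $g(z)-d=z^{-1}\int(e^{zw}-1)\,\Pi(\dd w)$ and $\Pi$ is finite, the
right-hand side is at most $Cs|\theta|^{-1}|\Xi_{s-1}(\theta)|$ in modulus. It is
thus integrable, so $(1-dx)f(x)$ has a continuous version, which is the one we
use. The part $|\theta|>e^s$ is negligible as before. On $|\theta|\leq e^s$ we
use the left-hand side. Its second term contributes $O(\sigma_s/g(s-1))$, which
tends to $0$ because $g$ grows at least exponentially. Its first term has been
treated above.
\end{proof}

\section{Limit profile in the bounded-jump case}\label{sec:bounded}

In this section $b<\infty$. We first record that
\begin{equation}\label{eq:Gb}
 G'(u)\to b,\qquad\text{and}\qquad\int_1^\infty|G''(u)|\,\dd u<\infty .
\end{equation}
Indeed, $G=G_++\log\phi$, where $G_+=\log g_+$ is convex and $G_+(u)/u\to b$.
For $u=\Re z>0$, the Bernstein function $\phi$ satisfies $\Re\phi(z)\geq\phi(u)$,
$|\phi'(z)|\leq\phi(u)/u$ and $|\phi''(z)|\leq2\phi(u)/u^2$. Hence
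\begin{equation}\label{eq:logphi}
 |(\log\phi)'(z)|\leq1/u,\qquad|(\log\phi)''(z)|\leq3/u^2,
\end{equation}
and \eqref{eq:Gb} follows.

\begin{proposition}\label{prop:profile}
The objects in \eqref{eq:pP} are well defined, and $P$ is smooth, strictly
positive and non-constant. As $n\to\infty$ through the integers, the law of
$Y-G(n)$ under $\Prob_n$ converges weakly to the law with density
\begin{equation}\label{eq:omega}
 \omega(y)=\frac1{\sqrt{2\pi b}}\exp\left(-\frac{(y+b/2)^2}{2b}\right)P(y/b).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Convergence.} Consider
\[
 \Phi_n(z)=\E_n\big(e^{z(Y-G(n))}\big)=\frac{M(n+z)}{M(n)g(n)^z},
 \qquad\text{for }\Re z>-n .
\]
The variable $J_u$ takes values in $[0,b]$, has mean $G_+'(u)$ and has variance
$G_+''(u)$. Therefore $|G_+'''|\leq bG_+''$, which gives
$G_+''(n)\leq e^b\int_n^{n+1}G_+''(u)\,\dd u$. So the sequence
$\varepsilon_n=G_+''(n)+n^{-2}$ is summable. A second-order expansion of
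$\E(e^{z(J_n-\E J_n)})$, together with \eqref{eq:logphi}, shows that
\[
 \frac{g(n+z)}{g(n)}=e^{zG'(n)}\big(1+O(\varepsilon_n)\big),
 \qquad\text{locally uniformly in }z\in\C .
\]
Using this at $z$ and at $1$, we obtain from \eqref{eq:BY} that
\[
 \Phi_{n+1}(z)=\Phi_n(z)\,\frac{g(n+z)}{g(n)}\left(\frac{g(n)}{g(n+1)}\right)^z
 =\Phi_n(z)\big(1+O(\varepsilon_n)\big).
\]
Thus $\Phi_n$ converges locally uniformly to an entire function $\Phi$. On any
compact set, $\Phi$ has the same zeros as $\Phi_n$ for large $n$, with the same
multiplicities. The laws converge weakly to a law with Laplace transform $\Phi$.
By Lemma~\ref{lem:decay}, $\Phi(i\theta)$ decays faster than every power, so this
law has a smooth density $\omega$.

\smallskip
\emph{The functional equation.} Letting $n\to\infty$ in
$\Phi_n(z+1)=\Phi_n(z)g(n+z)/g(n)$ gives
\begin{equation}\label{eq:Phi}
 \Phi(z+1)=e^{bz}\Phi(z),
 \qquad\text{that is,}\qquad
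 e^y\omega(y)=\omega(y-b).
\end{equation}
The Gaussian factor in \eqref{eq:omega} satisfies the same equation. Hence
\eqref{eq:omega} holds with some smooth function $P\geq0$ of period one. We use
this as the definition of $P$, and show below that it agrees with \eqref{eq:pP}.

\smallskip
\emph{Positivity.} By \eqref{eq:product}, for $n\geq7$ the law of $Y-G(n)$ under
$\Prob_n$ is the convolution of a probability measure $\lambda_n$ with the law of
$J_1+\dots+J_6$, the summands being independent. The sequence $(\lambda_n)$ is
tight. So the limit law is also such a convolution, with some probability
measure $\lambda$.

The law of each $J_u$ dominates a positive multiple of Lebesgue measure on
$[b/3,2b/3]$. The law of the sum therefore does so on $[9b/4,15b/4]$. Some
interval of length $b/2$ has positive $\lambda$-measure. It follows that $\omega$
is bounded away from zero on an interval of length $b$, and so $P>0$ everywhere.

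\smallskip
\emph{Identification.} By \eqref{eq:Phi}, the entire function
\[
 p(z)=\Phi(z)e^{-bz(z-1)/2}
\]
has period one. It is positive on $\R$, and $p(0)=1$. Let $P_n$ be the Fourier
coefficients of $P$. Integrating \eqref{eq:omega} against $e^{zy}$ term by term,
we find
\begin{equation}\label{eq:heat}
 p(z)=\sum_{n\in\Z}(-1)^ne^{-2\pi^2n^2/b}P_n\,e^{2\pi inz}.
\end{equation}
This is the relation between $p$ and $P$ stated in \eqref{eq:pP}. It remains to
prove the product formula for $p$.

By (b), the order of the zero of $M$ at a point $z$ is the sum of the orders of
$g_+$ at $z-1,z-2,\dots$. So the zeros of $p$ are the integer translates of the
zeros of $g_+$, and multiplicities add. The function $g_+$ is positive on $\R$,
and by (a) its zeros are the numbers $\rho$ and $\overline\rho$ of
Theorem~\ref{thm:bounded}. A zero on the imaginary axis occurs only when $H$ is
lattice. It is then simple, because $zg_+(z)$ is periodic and $g_+(0)>0$.

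Write $p(z)=\widehat p(w)$ with $w=e^{2\pi iz}$. On $0\leq\Re z\leq1$ we have
$|\Phi(z)|\leq\Phi(\Re z)\leq1$. Hence
\[
 \log|\widehat p(w)|\leq C(1+\log^2|w|),\qquad\text{for }w\in\C\setminus\{0\}.
\]
Weierstrass' theorem, followed by a Laurent expansion of the logarithm of the
zero-free quotient, gives $\widehat p(w)=w^kA(w)B(1/w)$. Here $k\in\Z$, and $A$
and $B$ are entire with all their zeros outside the closed unit disc. As
$w\to\infty$ we have $B(1/w)\to B(0)\neq0$, so $A$ has order zero. The same
holds for $B$. By Hadamard's theorem, with absolutely convergent products,
\[
 p(z)=c_0\,e^{2\pi ikz}\prod_\rho
 \big(1-e^{2\pi i(\rho-z)}\big)\big(1-e^{2\pi i(z-\overline\rho)}\big).
\]
For real $z$, both $p(z)$ and the product are positive, so $k=0$. The condition
$p(0)=1$ fixes $c_0$, and \eqref{eq:pP} follows.

\smallskip
\emph{Non-constancy.} The function $g_+$ has exponential type. If it had no
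zero, it would equal $ce^{\beta z}$, which is the Laplace transform of a point
mass. This is impossible because $\overline\mu>0$ on $(0,b)$. Hence $p$ has a
zero and is not constant. By \eqref{eq:heat}, $P$ is not constant either.
\end{proof}

\begin{remark}
By \eqref{eq:Phi}, $\int e^{ky}\omega(y)\,\dd y=e^{bk(k-1)/2}$ for all $k\in\Z$.
These are the moments of a lognormal law. So the rescaled size-biased versions
of $1/I_\xi$ converge to a solution of the lognormal moment problem, and this
solution is never the lognormal law itself. The limiting moments depend only on
$b$, while the solution that is selected records the zeros of $\psi$ modulo one.
\end{remark}

\section{Limit profile in the unbounded-jump case}\label{sec:unbounded}

Assume \eqref{eq:L} in this section. Let $q_u$ be the probability density
$e^{uy}\bPi(y)/\tg(u)$ on $[1,\infty)$, and let
$\widetilde\chi_u(\theta)=\tg(u+i\theta)/\tg(u)$ be its characteristic function.
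The variance of $q_u$ is $v_u$.

A log-concave density with standard deviation $\tau$ is at most $C/\tau$
everywhere and at least $c/\tau$ on an interval of length $c\tau$. Its third
absolute central moment is at most $C\tau^3$. The constants are universal; see
\cite[Section~5]{LV}. By \eqref{eq:L}, $q_u$ is comparable with a log-concave
density uniformly in $u$, so it has the same three properties. They imply
\begin{equation}\label{eq:lc}
 |\tG'''(u)|\leq Cv_u^{3/2},\qquad
 \sup_{|\theta|\geq v_u^{-1/2}}|\widetilde\chi_u(\theta)|\leq1-c,\qquad
 \int_\R|\widetilde\chi_u(\theta)|^2\,\dd\theta\leq Cv_u^{-1/2}.
\end{equation}
The second bound comes from the uniform component of $q_u$, and the third from
Plancherel's identity. The inequality $q_u(3)\leq Cv_u^{-1/2}$ and the
positivity of $\bPi(4)$ also give
\begin{equation}\label{eq:tglower}
 \tg(u)\geq ce^{3u}\max(1,v_u^{1/2}),\qquad\text{for }u\geq0 .
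\end{equation}
Finally, $z(g(z)-\tg(z))$ is the Laplace exponent of the process obtained from
$\xi$ by reducing every jump larger than $1$ to size $1$. Therefore
\begin{equation}\label{eq:remainder}
 |g(z)-\tg(z)|\leq C|z|e^{\Re z},\qquad\text{for }\Re z\geq\tfrac12 .
\end{equation}
In particular, the continuous function $R=G-\tG$ satisfies $R(u)=O(e^{-u})$.

\begin{proposition}\label{prop:gauss}
Assume \eqref{eq:L} and \eqref{eq:N}. As $s\to\infty$, we have
$\sigma(s)\to\infty$ and $\log\sigma(s)=o(s)$. The law of $(Y-a(s))/\sigma(s)$
under $\Prob_s$ converges to the standard normal law, and \eqref{eq:UI} holds
with $\sigma_s=\sigma(s)$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma(s)$. Since $v$ is bounded away from zero on $[1,2]$,
condition \eqref{eq:N} forces $\sigma\to\infty$. It also gives
$\sigma(s-1)/\sigma(s)\to1$, and hence $\log\sigma=o(s)$.

Fix $t\in\R$ and put $h=t/\sigma$. By \eqref{eq:BY},
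\begin{align*}
 \log\E_s\big(e^{h(Y-a(s))}\big)
 ={}&\log\frac{M(\vartheta+h)}{M(\vartheta)}
 +\sum_{u\in U_s}\big(R(u+h)-R(u)\big)\\
 &+\sum_{u\in U_s}\big(\tG(u+h)-\tG(u)-h\tG'(u)\big).
\end{align*}
The first two terms tend to $0$, by uniform continuity on compact sets and the
bound on $R$. By \eqref{eq:lc}, the function $u\mapsto v_u^{-1/2}$ is Lipschitz.
By \eqref{eq:N}, $h=o(v_u^{-1/2})$ uniformly in $u\in U_s$. Thus
$v_{u+h'}/v_u\to1$ uniformly in $u\in U_s$ and $|h'|\leq|h|$, and the last sum
tends to $t^2/2$. This proves the weak convergence.

We now transfer \eqref{eq:lc} to $\chi_u$. Since $|\phi(u+i\theta)|\geq\phi(u)$,
the bounds \eqref{eq:tglower} and \eqref{eq:remainder} give
\[
 |\chi_u(\theta)|\leq\frac{|g(u+i\theta)|}{g(u)}
 \leq(1+Ce^{-u})|\widetilde\chi_u(\theta)|
 +\frac{Ce^{-u}(1+|\theta|)}{\max(1,v_u^{1/2})}.
\]
Put $w(\theta)=(1+\theta^2)^{-2}$. It follows that there are $u_0$ and
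$\eta\in(0,1)$ such that, for $u\geq u_0$,
\begin{equation}\label{eq:transfer}
 \sup_{|\theta|\geq v_u^{-1/2}}|\chi_u(\theta)|\leq\eta,
 \qquad
 \int_\R|\chi_u(\theta)|^2w(\theta)\,\dd\theta\leq Cv_u^{-1/2}.
\end{equation}
For the first bound, use the previous display when $|\theta|\leq4u$ and
\eqref{eq:chi} when $|\theta|>4u$. Every characteristic function satisfies
$1-|\chi(2\theta)|^2\leq4(1-|\chi(\theta)|^2)$. Iterating this inequality, we
deduce from \eqref{eq:transfer} that
\begin{equation}\label{eq:cramer}
 |\chi_u(\theta)|\leq e^{-cv_u\theta^2},
 \qquad\text{for }|\theta|\leq v_u^{-1/2}\text{ and }u\geq u_0 .
\end{equation}

Let $A=U_s\cap[u_0,\infty)$ and $\sigma_A^2=\sum_{u\in A}v_u$, so that
$\sigma_A\sim\sigma$. For $u\in A$ put $\ell_u=\sigma_A^2/v_u$. Then
$\sum_{u\in A}1/\ell_u=1$, and $\min_{u\in A}\ell_u\to\infty$ by \eqref{eq:N}. By
\eqref{eq:product} and H\"older's inequality,
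\[
 \int_{|\theta|>K/\sigma}|\Xi_s|^{1/2}w\,\dd\theta
 \leq\max_{u\in A}\int_{|\theta|>K/\sigma}|\chi_u|^{\ell_u/2}w\,\dd\theta .
\]
Cut the last integral at $|\theta|=v_u^{-1/2}$. By \eqref{eq:cramer} and
\eqref{eq:transfer}, it is at most
\[
 \int_{|\theta|>K/\sigma}e^{-c\sigma_A^2\theta^2/2}\,\dd\theta
 +C\eta^{\ell_u/2-2}\,v_u^{-1/2}
 \leq\frac C\sigma\Big(e^{-c'K^2}+\ell_u^{1/2}\eta^{\ell_u/2}\Big).
\]
This proves \eqref{eq:UI}.
\end{proof}

\begin{remark}\label{rem:examples}
If $\bPi(y)\asymp y^\beta e^{-cy^\alpha}$ with $\alpha>1$, then \eqref{eq:L}
holds, and Laplace's method gives $v_u\asymp u^{(2-\alpha)/(\alpha-1)}$. The
exponent exceeds $-1$, so \eqref{eq:N} holds.

If \eqref{eq:L} holds with $\inf Q''>0$, then $v$ is bounded. By \eqref{eq:lc},
its values on any unit interval are then comparable. Hence
$\sigma^2(s)\geq c(\tG'(s)-\tG'(2))\to\infty$, and again \eqref{eq:N} holds.
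\end{remark}

\begin{remark}\label{rem:lattice}
Some non-arithmetic condition is needed in Theorem~\ref{thm:unbounded}. Let $\xi$
be a compound Poisson process with $\Pi=\sum_{k\geq1}e^{-k^2}\delta_k$. The
variances $v_u$ are bounded above and away from zero, so \eqref{eq:N} holds. Since
$\psi(z+2\pi i)=\psi(z)$,
\[
 |\Xi_{n+1/2}(2\pi)|=|\Xi_{1/2}(2\pi)|
 \prod_{k=0}^{n-1}\frac{k+\frac12}{|k+\frac12+2\pi i|},
\]
which has a positive limit by (b). On the other hand, \eqref{eq:gauss} with $j=0$
would make the tilted laws close in total variation to normal laws with diverging
variances. This would force $\Xi_s(2\pi)\to0$.
\end{remark}

\section{Proof of the main results}

In this section $y=\log(1/x)$ and $r=\varphi(1/x)$, so that $G(r)=y$. A change
of variables and an integration by parts give
\begin{equation}\label{eq:legendre}
 \mathcal I(x):=\int_{g(0)}^{1/x}\frac{\varphi(u)}u\,\dd u
 =ry-\int_0^rG(u)\,\dd u .
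\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The assertions about $p$ and $P$ are contained in
Proposition~\ref{prop:profile}. Let $n=\lfloor r\rfloor$ and $t=r-n$. By
\eqref{eq:Gb},
\[
 y-G(n)=bt+o(1),\qquad\int_n^rG(u)\,\dd u=ty-\frac{bt^2}2+o(1).
\]
Apply Proposition~\ref{prop:criterion} with $a_n=G(n)$ and $\sigma_n=1$. Since
$\omega$ is continuous and strictly positive, we obtain
\begin{equation}\label{eq:integerform}
 f^{(j)}(x)\sim M(n)\,x^{n-1}\left(\frac rx\right)^j\omega(bt).
\end{equation}
The error of the trapezoidal rule on $[k,k+1]$ is at most $\int_k^{k+1}|G''|$.
So the limit $T$ exists by \eqref{eq:Gb}, and \eqref{eq:BY} gives
\[
 \log M(n)=\int_0^nG(u)\,\dd u-\frac12G(n)+T+o(1).
\]
Together with \eqref{eq:legendre}, this yields
\[
 \log\big(M(n)x^n\big)=-\mathcal I(x)-\frac y2+\frac{b(t^2+t)}2+T+o(1).
\]
Finally, by \eqref{eq:omega} and the periodicity of $P$,
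\[
 \omega(bt)=\frac1{\sqrt{2\pi b}}\,e^{-b(t^2+t)/2-b/8}\,P(r).
\]
Substituting the last two displays into \eqref{eq:integerform} gives
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Formula \eqref{eq:gauss} follows from Propositions~\ref{prop:criterion}
and~\ref{prop:gauss}. The function $a$ increases to infinity. It is continuous
except at the integers, where it jumps by $\tG'(1)$. The stated choice of $s$
therefore gives $y-a(s)=O(1)$, while $\sigma(s)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The function $\tG''$ has bounded variation on $[1,\infty)$. Hence it is bounded,
$\tG'(u)=O(u)$, and $\tG'''$ is bounded by \eqref{eq:lc}. Applying Cauchy's
estimates to \eqref{eq:remainder} and using \eqref{eq:tglower}, we see that the
first three derivatives of $R=G-\tG$ are $O(e^{-u})$. Thus $G'''$ is also
integrable on $[1,\infty)$. Comparing sums with integrals, we get
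\[
 \sigma^2(s)=G'(s)+O(1),\qquad a(s)=G(s)-\tfrac12G'(s)+O(1).
\]
Since $b=\infty$, we have $G'(s)\to\infty$, so \eqref{eq:N} holds. Take
$s=r+\frac12$. Then $a(s)=y+O(1)$, and Theorem~\ref{thm:unbounded} gives
\begin{equation}\label{eq:half}
 f^{(j)}(x)\sim\frac{M(s)x^{s-1}}{\sqrt{2\pi G'(r)}}\left(\frac rx\right)^j .
\end{equation}
Define
\[
 D(s)=\log M(s)-\int_0^sG(u)\,\dd u+\tfrac12G(s)-\tfrac1{12}G'(s).
\]
By \eqref{eq:BY} and the Euler--Maclaurin formula,
$|D(s+1)-D(s)|\leq C\int_s^{s+1}|G'''|$. So $D(s)=D_\infty(s)+o(1)$ for a
continuous function $D_\infty$ of period one. Expand $G$ to second order at $r$,
with an error $O(\int_r^{r+1}|G'''|)=o(1)$. The terms in $G''(r)$ cancel, and
\[ \int_r^sG(u)\,\dd u-\tfrac12G(s)+\tfrac1{12}G'(s)=-\frac{G'(r)}{24}+o(1).
\]
By \eqref{eq:legendre}, it follows that
\[
 \log\big(M(s)x^s\big)
 =-\mathcal I(x)-\frac y2-\frac{G'(r)}{24}+D_\infty(r+\tfrac12)+o(1).
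\]
Inserting this into \eqref{eq:half} proves the corollary, with
$P(r)=\exp D_\infty(r+\frac12)$.

To check the example, suppose that on $(1,\infty)$ the measure $\Pi$ is $\lambda$
times the normal law with mean $m$ and variance $\tau^2$. Then $\bPi$ is
log-concave on $[1,\infty)$. As in \eqref{eq:remainder},
\[
 \tg(z)=\lambda z^{-1}e^{mz+\tau^2z^2/2}+O(|z|e^{\Re z}).
\]
Hence $\tG'''(u)=-2u^{-3}+O(e^{-u})$, which is integrable. Moreover
$r\sim\sqrt{2y}/\tau$, so
$\mathcal I(x)\sim\frac{2\sqrt2}{3\tau}\,y^{3/2}$.
\end{proof}

\end{document}
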